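\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsmath,amssymb}
\nolinenumbers
\hideLIPIcs
\newtheorem{fact}[theorem]{Fact}
\newcommand{\fo}{\mathrm{FO}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Cert}{\mathsf{Cert}}

\title{$\fo=\fo^3$ for folded relations and $\fo=\fo^{14}$ for monadically dependent relations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Variable bounds for folded and monadically dependent relations}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
Fortin proved that three variables suffice for monadic first-order logic over linear orders with interval-preserving binary relations. We extend this theorem in two ways. First, its conclusion holds for the larger class of \emph{folded} relations, which contains all continuous real functions with fibres of bounded size. Second, over finite linear orders and well-orders, monotonicity can be replaced by monadic dependence: fourteen variables then suffice for all sentences, whatever the class and however it is ordered. In particular, the variable hierarchy of monadic first-order logic collapses on a hereditary class of finite ordered graphs if and only if the class has bounded twin-width. We show that the second extension fails over dense orders.
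\end{abstract}

\section{Introduction}

How many variables does monadic first-order logic ($\fo$) need on a given class of structures? Write $\fo^k$ for the formulas with at most $k$ variable names. In its strong form, called the \emph{$k$-variable property}, the question is whether all formulas with at most $k$ free variables can be rewritten in $\fo^k$. In its weak form, it is asked only of sentences. The two forms differ \cite{HS97}.

Immerman and Kozen established the three-variable property for linear orders, and asked for a model-theoretic description of the classes on which boundedly many variables suffice \cite{IK89}. Binary relations can destroy the bound: Rossman showed that none exists on finite ordered graphs, even for sentences \cite{Ros08}.

Some relations are known to be harmless. Antonopoulos, Hunter, Raza and Worrell treated the real line with a linear function \cite{AHRW15}. Fortin treated all linear orders with any number of \emph{interval-preserving} relations, such as monotone partial functions, and deduced the case of real polynomials \cite{For19}. In model theory, Simon had proved quantifier elimination for coloured orders with all definable monotone relations \cite{Sim11}. Moconja and Tanovi\'c described the definable binary relations of an order under the assumption that all its definable sets are Boolean combinations of intervals and parameter-free sets \cite{MT18}.

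\subparagraph{Contribution.}
We first weaken the hypothesis of Fortin's theorem and keep its conclusion (Theorem~\ref{thm:three}). She requires images and preimages of intervals to be intervals. We require this only for images of single points, and we let the preimage of an interval have a bounded number of components. This admits relations that cannot be defined from interval-preserving ones, such as the graph of $x+2\sin x$.

We then look for the exact range in which some bound exists. A class is \emph{monadically dependent} if no formula encodes all graphs in its coloured members. Examples are nowhere dense classes and classes of bounded twin-width. Our main result (Theorem~\ref{thm:main}) is that on such a class of binary structures, every sentence can be rewritten with fourteen variables, using an arbitrary well-order of the domain. For hereditary classes of finite graphs, and of finite ordered graphs, monadic dependence is also necessary for any bound (Corollary~\ref{cor:char}). This answers the question of Immerman and Kozen, in its weak form, for hereditary classes of finite ordered graphs.

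The two theorems cannot be merged. On monadically dependent classes the three-variable property fails even for finite orders, and over dense orders there may be no bound at all (Remark~\ref{rem:trees} and Proposition~\ref{prop:dense}).

Dreier, M\"ahlmann and Toru\'nczyk recently proved that model checking is fixed-parameter tractable on monadically dependent graph classes, using graph decompositions and type counting \cite{DMT26}. The ordered case was known from \cite{TWIV}. We know of no earlier bound on the number of variables in either setting. Theorem~\ref{thm:main} gives another proof of tractability, non-uniformly in the sentence, and it also gives constant-depth circuits of size $O(n^{14})$.

Several ingredients are borrowed. The last step in the proof of Theorem~\ref{thm:three} is Fortin's reduction to pairwise intersections of intervals. The layers of Section~\ref{sec:sep} are modelled on flip-breakability and insulators \cite{DMT24}, and Lemma~\ref{lem:local} is a locality argument of a familiar kind (compare \cite{DMS23}). The main new point is that the layers can be recovered from six elements, however many layers there are.

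\subparagraph{Outline.}
Section~\ref{sec:def} contains the definitions. Section~\ref{sec:three} treats folded relations. Section~\ref{sec:sep} constructs separators, and Section~\ref{sec:main} uses them to translate $\fo$ into $\fo^{14}$. Section~\ref{sec:conc} lists what remains open.

\section{Folded relations, monadic dependence and first-order logic}\label{sec:def}

\subparagraph{Folded relations.}
Let $(A,\le)$ be a linear order. An \emph{interval of} $P\subseteq A$ is a convex subset of $(P,\le)$. For $R\subseteq A\times A$, we write $R(a)$ and $R(X)$ for images, and $R^{-1}$ for the converse. In \cite{For19}, $R$ is called \emph{interval-preserving} if, for every interval $J$ of $A$, $R(J)$ is an interval of $R(A)$ and $R^{-1}(J)$ is an interval of $R^{-1}(A)$. We call $R$ \emph{$\kappa$-folded}, for an integer $\kappa\ge1$, if:
\begin{itemize}
\item for every $a\in A$, $R(a)$ is an interval of $R(A)$;
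\item for every interval $J$ of $A$, $R^{-1}(J)$ is a union of at most $\kappa$ intervals of $R^{-1}(A)$.
\end{itemize}
Every interval-preserving relation is $1$-folded.

\begin{example}
A continuous $f:\RR\to\RR$ that takes each value at most $m$ times is $(2m+1)$-folded, by the intermediate value theorem. This applies to nonconstant polynomials, and to $f(x)=x+2\sin x$.

The latter is not definable from monadic predicates and interval-preserving relations on $(\RR,\le)$. By the normal form of \cite{For19}, its graph would otherwise be a finite union of interval-preserving relations, hence of monotone partial functions. But a nonincreasing part of $f$ has bounded domain, and a nondecreasing part contains at most one point of each decreasing arc of $f$.
\end{example}

\subparagraph{Monadic first-order logic.}
Let $\Gamma$ be a set of binary relation symbols. Formulas of $\fo[\Gamma]$ use $\Gamma$, equality, and an infinite supply of monadic predicates. Formulas of $\fo[\Gamma,\le]$ may also use the order. Structures are nonempty. Equivalence over a class always means equivalence under all interpretations of the monadic predicates.

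\subparagraph{Monadic dependence.}
A class $\C$ of $\Gamma$-structures is \emph{monadically dependent} if there is no $\eta(x,y)\in\fo[\Gamma]$ such that every finite graph is defined by $\eta$ on a subset of a member of $\C$, for some interpretation of the predicates. A class is \emph{hereditary} if it is closed under induced substructures.

An infinite sequence of tuples is \emph{indiscernible over} a set $B$ if any two increasing finite subsequences of the same length satisfy the same formulas with parameters in $B$. Ramsey's theorem and compactness let us \emph{extract} from any infinite sequence a sequence indiscernible over $B$, with any prescribed infinite index order. It satisfies every formula over $B$ that holds of all increasing tuples of the original sequence.

We use monadic dependence only through the following property, called dp-minimality. It follows from \cite[Theorem~1.1]{BL21}. See \cite{TWIV} for the passage from a class to its theory, and \cite[Chapter~4]{Sim15} for this formulation.

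\begin{fact}\label{fact:dp}
Let $\C$ be monadically dependent, and let $\M$ be a model of the theory of $\C$. Let $I$ and $J$ be sequences of tuples in $\M$, with $I$ indiscernible over $B\cup J$ and $J$ indiscernible over $B\cup I$. Then for every element $v$, one of $I$ and $J$ is indiscernible over $B\cup\{v\}$.
\end{fact}

\section{Three variables suffice for folded relations}\label{sec:three}

\begin{theorem}\label{thm:three}
Fix an integer $\kappa_\alpha$ for each $\alpha\in\Gamma$. Over the linearly ordered structures in which each $\alpha$ is $\kappa_\alpha$-folded, every $\fo[\Gamma,\le]$ formula is equivalent to a Boolean combination of $\fo^3[\Gamma,\le]$ formulas with at most two free variables each. In particular, this class has the three-variable property.
\end{theorem}

In this section, \emph{definable} means defined by an $\fo^3$ formula with at most two free variables. All formulas and bounds are uniform over the class. Definable relations are closed under Boolean operations, converse and composition.

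\subparagraph{Thresholds.}
A family of subsets of $A$ is \emph{tame} if there is a finite definable partition of $A$ such that, along each part, membership in each set of the family changes a bounded number of times. Boolean combinations of boundedly many sets from tame families again form a tame family. The bound can be tested on finite subsets of $A$, so it passes to unions and intersections of chains.

A \emph{threshold} is a definable relation $D$ such that every $D(a)$ is downward closed and the \emph{columns} $D^{-1}(z)$, $z\in A$, form a tame family. Note that the columns form a chain. A relation in the variables $(a,z)$ is \emph{simple} if it is a Boolean combination of definable conditions on $a$, definable conditions on $z$, and conditions $z\in D(a)$ for thresholds $D$.

\begin{lemma}\label{lem:compare}
If $D$ and $D'$ are thresholds, then $F=\{(b,a)\mid D(a)\not\subseteq D'(b)\}$ is simple. Moreover, the converse of a simple relation is simple.
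\end{lemma}

\begin{proof}
Each $F(b)$ is a union of columns of $D$, so these sets form a tame chain. Each $F^{-1}(a)$ is the complement of an intersection of columns of $D'$, so these sets are tame too.

Fix a part $P$ of a partition witnessing that the sets $F(b)$ are tame. It suffices to describe $F$ for $a\in P$. For each $b$, split $P$ into maximal intervals $B_1(b)<B_2(b)<\cdots$, each contained in $F(b)$ (a \emph{positive} block) or disjoint from it (a \emph{negative} block). The number of blocks is at most some constant $m$. Let $\iota(b,a)$ be the index of the block containing $a\in P$. We have $\iota(b,a)\ge j+1$ if and only if some $a'<a$ in $P$ has $\iota(b,a')\ge j$ and the opposite sign. So the relations $a\in B_j(b)$ are definable.

For positive blocks, write $i\sqsubseteq_b j$ if every set $F(b')$ that meets $B_i(b)$ also meets $B_j(b)$. For negative blocks, do the same with the complements of the sets $F(b')$. These conditions on $b$ are definable. Since the sets $F(b')$ form a chain, $\sqsubseteq_b$ is a total preorder on the indices of each sign. The \emph{profile} of $b$ consists of the number of blocks, their signs, and $\sqsubseteq_b$. Profiles form a finite definable partition.

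Let $c\in P$, and let $b_1,\dots,b_n$ have the same profile, with $F(b_1)\supseteq\cdots\supseteq F(b_n)$. We claim that $\iota(b_i,c)$ changes at most $2m+1$ times as $i$ grows. Say that $c\in F(b_i)$ exactly for $i\le t$. For $1\le i\le t$, call a block of $b_i$ \emph{large} if it meets $S=F(b_t)\cap P$. The large blocks are positive and partition $S$. This partition gets finer as $i$ grows, so it changes at most $m$ times. Suppose it is the same for $i$ and $i+1$. Then the two sets of indices of large blocks have the same size, and are upward closed in the same total preorder. Hence they coincide, and $\iota(b_i,c)=\iota(b_{i+1},c)$. For $i>t$, argue in the same way with negative blocks and $S=P\setminus F(b_{t+1})$. This proves the claim.

Let $H_j(b)$ be the downward closure in $A$ of $\{a\in P\mid\iota(b,a)\le j\}$. Let $c\in P$. By the claim, on any finite set of elements with one profile, the column $H_j^{-1}(c)$ agrees with a Boolean combination of at most $2m+1$ sets $F^{-1}(a)$. These columns are therefore tame. Every other column of $H_j$ is a union of a chain of them, so $H_j$ is a threshold. For $a\in P$, whether $a\in F(b)$ is determined by the profile of $b$ and the least $j$ with $a\in H_j(b)$. Thus $F$ is simple.

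Finally, the threshold $D'(b)=\{z\mid z<b\}$ gives $F=D^{-1}$, which proves the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We show by induction that every formula with free variables among a nonempty tuple $\bar x$ is a Boolean combination of simple relations applied to variables of $\bar x$. For a sentence, we then quantify a dummy variable.

Predicates, order and equality are simple. For $\alpha\in\Gamma$, let $D(a)$ be the downward closure of $\alpha(a)$, and $D'(a)$ the complement of its upward closure. The columns of $D$ and $D'$ are preimages of intervals under $\alpha$, or their complements, so $D$ and $D'$ are thresholds. Since $\alpha(a)=\alpha(A)\cap D(a)\setminus D'(a)$, the relation $\alpha$ is simple.

Now consider $\exists z.\varphi$. By Lemma~\ref{lem:compare}, we may assume that $z$ is the second argument wherever it occurs together with another variable. After passing to disjunctive normal form, it remains to treat
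\[
\exists z.\Big(z\in P\land\bigwedge_i z\in D_i(x_i)\land\bigwedge_j z\notin D'_j(y_j)\Big),
\]
where $P$ is definable and the $x_i,y_j$ are in $\bar x$. The constant thresholds $A$ and $\emptyset$ let us assume that both conjunctions are nonempty. Only the smallest $D_i(x_i)$ and the largest $D'_j(y_j)$ matter. Hence the formula is equivalent to
\[
\bigwedge_{i,j} D_i^P(x_i)\not\subseteq D'_j(y_j),
\]
where $D_i^P(a)$ is the downward closure of $D_i(a)\cap P$. The columns of $D_i^P$ are unions of columns of $D_i$, so $D_i^P$ is a threshold. Lemma~\ref{lem:compare} finishes the proof.
\end{proof}

\section{Separators}\label{sec:sep}

Fix a monadically dependent class $\C$. A formula mentions finitely many symbols, and adding monadic predicates preserves monadic dependence. In this section and in the proof of Theorem~\ref{thm:main}, we therefore let $\Gamma$ be a finite set of unary and binary symbols, with no further predicates. Let $T$ be the theory of all expansions of members of $\C$ by a well-order $\le$. In a model of $T$, every nonempty set defined by a first-order formula with parameters has a least element.

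Let $E(u,v)$ denote the atomic $\Gamma$-type of the pair $(u,v)$, including whether $u=v$. Write $v\sim_X w$ if $E(u,v)=E(u,w)$ for all $u\in X$.

\subparagraph{Basic formulas.}
Set aside two variables $u,v$, and call the others \emph{ordinary}. A $\Gamma$-formula is \emph{basic} if its quantifiers bind only $u$ and $v$. Let $L_{0,h}$ consist of the basic formulas of quantifier depth at most $h$ whose free variables are ordinary. Let $L_{q+1,h}$ consist of the Boolean combinations of formulas $\exists y.\varphi$, with $y$ ordinary and $\varphi\in L_{q,h}$. Every $\Gamma$-formula in ordinary variables is equivalent to one in some $L_{q,0}$.

For fixed free variables, $L_{q,h}$ is finite up to equivalence. Its Ehrenfeucht--Fra\"iss\'e game starts with permanent pebbles on the given tuples. It has $q$ rounds that each place a new permanent pebble, followed by $h$ rounds that each place or move one of two further pebbles.

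\subparagraph{Locality.}
A \emph{separator of depth $d$} is a finite list $\sigma$ of sets, including a chain $Z_0\subseteq\cdots\subseteq Z_d$, with the following property. For each $r<d$, all $u\in Z_r$ and all $v\notin Z_{r+1}$, the type $E(u,v)$ depends only on the colours of $u$ and $v$. Here the \emph{colour} of an element records which sets of $\sigma$ contain it.

\begin{lemma}\label{lem:local}
Let $\sigma$ be a separator of depth $d=2^{q+h+1}$ in a $\Gamma$-structure $\M$, and let $\bar a$ lie outside $Z_d$. Suppose that $b,b'\in Z_0$ satisfy the same $L_{q,h}$ formulas in the expansion $(\M,\sigma)$. Then $\bar ab$ and $\bar ab'$ satisfy the same $L_{q,h}$ formulas in $\M$.
\end{lemma}

\begin{proof}
The \emph{level} of an element is the least $r$ such that $Z_r$ contains it, or $d+1$ if there is none. Duplicator has a winning strategy in the auxiliary game on $(\M,\sigma)$ starting from $b,b'$. It preserves colours, and hence levels.

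In the main game she maintains numbers $\lambda<\rho$, initially $0$ and $d$. Each pebbled pair is either \emph{inner}, meaning that it is pebbled in the auxiliary game and has level at most $\lambda$, or \emph{outer}, meaning that it has the form $(v,v)$ and level at least $\rho$. Let $\mu=(\lambda+\rho)/2$. If Spoiler picks an element of level at most $\mu$, she answers through the auxiliary game and sets $\lambda:=\mu$. Otherwise she answers with the same element, sets $\rho:=\mu$, and plays a dummy round on $b$ in the auxiliary game.

Throughout, $\rho-\lambda\ge2$. So the separator gives $E(u,v)=E(u',v)$ for every inner pair $(u,u')$ and outer pair $(v,v)$. Two inner pairs, or two outer pairs, are clearly compatible.
\end{proof}

\subparagraph{Schemes.}
A set is \emph{basic over} $B$ if it is defined by a basic formula $\delta(u,\bar b)$ with $\bar b$ in $B$. If $X$ is basic over $B$ and $e\in B$, then so are $\{v\mid v\sim_X e\}$ and $\{u\in X\mid E(u,e)=c\}$, for each atomic type $c$.

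In a model of $T$, each basic formula $\delta(u,\bar x)$ gives a function of $\bar x$: the least $u$ satisfying $\delta$, or the least element of the structure if there is no such $u$. \emph{Terms} are built from variables and these functions. Let $\cl(B)$ be the set of values of terms on $B$. By construction,
\begin{equation}\label{eq:meet}
\text{every nonempty set that is basic over $\cl(B)$ meets $\cl(B)$.}
\end{equation}
A \emph{scheme} $\sigma(\bar p)$ of depth $d$ is a finite list of expressions $\delta(u,\bar t(\bar p))$, where $\delta$ is basic and $\bar t$ is a tuple of terms in \emph{six} variables $\bar p$. Among these expressions, $d+1$ are designated as $Z_0,\dots,Z_d$. Each value of $\bar p$ gives a list of sets, called an \emph{instance} of the scheme.

For the rest of the section, $\M$ is a sufficiently saturated and homogeneous model of $T$. We fix a finite tuple $\bar a$ and a sequence $I=(b_i)_{i\in\RR}$ of distinct elements, indiscernible over $\bar a$. Indiscernibility and automorphisms refer to $\Gamma\cup\{\le\}$, unless we specify $\Gamma$.

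\begin{proposition}\label{prop:sep}
For every $d$, some instance $\sigma$ of a scheme is a separator of depth $d$ such that $\bar a$ lies outside $Z_d$ and the following holds. There are $i\ne j$ with $b_i,b_j\in Z_0$, and a $\Gamma$-automorphism that preserves each set of $\sigma$ and maps $b_i$ to $b_j$.
\end{proposition}

\subparagraph{Growing layers.}
A \emph{window} is a pair $W=(i,j)$ of reals with $i<j$. We also use $W$ for the set $\{b_i,b_j\}$, and we write $(i,j)<(k,l)$ if $j<k$. Given finite sets $G_0\subseteq G_1\subseteq\cdots$, define
\[
X_0(W)=W,\qquad X_{s+1}(W)=\{v\mid v\not\sim_{X_s(W)}g\text{ for all }g\in G_s\}.
\]

\begin{lemma}\label{lem:layers}
The sets $G_s$ can be chosen so that they contain $\bar a$, the sequence $I$ is indiscernible over $G=\bigcup_sG_s$, and $X_s(W)\cap X_s(W')=\emptyset$ for all $s$ and all $W<W'$.
\end{lemma}

\begin{proof}
Put $G_{-1}=\bar a$. Suppose that $G_{s-1}$ has been chosen and that disjointness holds for $X_s$. Start with the candidate $H=G_{s-1}$ for $G_s$.

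If disjointness fails for $X_{s+1}$, then by indiscernibility some $v$ lies in $X_{s+1}(1,2)\cap X_{s+1}(4,5)$. Apply Fact~\ref{fact:dp} to $(b_i)_{0<i<3}$ and $(b_i)_{3<i<6}$. One of them is $\Gamma$-indiscernible over $H\cup\{v\}$, so $v\in X_{s+1}(W)$ for all of its windows $W$. Extract from it an $\RR$-indexed sequence indiscernible over $H\cup\{v\}$. This sequence has the same type over $H$ as $I$, so an automorphism fixing $H$ maps it to $I$. Let $g$ be the image of $v$. Then $I$ is indiscernible over $H\cup\{g\}$, and $g\not\sim_{X_s(W)}g'$ for all $g'\in H$ and all $W$. Add $g$ to $H$ and repeat.

Suppose that this never stops, and produces $g_0,g_1,\dots$. By extraction, we may assume that $(g_n)_n$ is indiscernible over $G_{s-1}\cup I$. The $g_n$ remain pairwise inequivalent on $X_s(0,1)$, and $I$ remains indiscernible over $G_{s-1}\cup\{g_0,g_1,\dots\}$. Pick $u\in X_s(0,1)$ with $E(u,g_0)\ne E(u,g_1)$. We have $u\notin X_s(2,3)$. So neither $(g_n)_n$ nor $(b_{2n}b_{2n+1})_n$ is $\Gamma$-indiscernible over $G_{s-1}\cup\{u\}$. This contradicts Fact~\ref{fact:dp}.
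\end{proof}

Fix such sets $G_s$. By disjointness and indiscernibility, $G$ misses every $X_s(W)$. Since $E$ records equality, it follows that $X_s(W)\subseteq X_{s+1}(W)$. For each increasing bijection $\pi$ of $\RR$, some automorphism fixes $G$ pointwise and maps each $b_i$ to $b_{\pi(i)}$. We call it a \emph{lift} of $\pi$. It maps $X_s(i,j)$ to $X_s(\pi(i),\pi(j))$.

\subparagraph{Eliminating parameters.}
The size of $G_s$ depends on $s$ and on $\C$. The next lemma replaces all of $G$ by two further windows.

\begin{lemma}\label{lem:proxy}
Let $W^-<W<W^+$. For all $s$ and all $g\in G$, there is $e\in\cl(W^-\cup W\cup W^+)$ with $e\sim_{X_s(W)}g$.
\end{lemma}

\begin{proof}
Take windows $V<V'$, and let $N=\cl(V\cup V')$. For $U\in\{V,V'\}$, we construct sets $Y_r(U)$, basic over $N$, with
\[
X_r(U)\subseteq Y_r(U)\qquad\text{and}\qquad Y_r(U)\cap N=X_r(U)\cap N.
\]
We omit $U$ from the notation during the construction. Put $Y_0=X_0$. The set $N\setminus X_{r+1}$ meets at most $|G_r|$ classes of $\sim_{X_r}$. Let $K_r\subseteq N\setminus X_{r+1}$ be a set of representatives, and put
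\[
Y_{r+1}=\{v\mid v\not\sim_{Y_r}e\text{ for all }e\in K_r\}.
\]
An element of $X_{r+1}$ is inequivalent to each $e\in K_r$ on $X_r$, hence on $Y_r$. So $X_{r+1}\subseteq Y_{r+1}$. Conversely, let $v\in N\setminus X_{r+1}$, and take $e\in K_r$ with $v\sim_{X_r}e$. The set $\{u\in Y_r\mid E(u,v)\ne E(u,e)\}$ is basic over $N$. It misses $N$, because $Y_r\cap N\subseteq X_r$. By \eqref{eq:meet} it is empty, so $v\notin Y_{r+1}$. This completes the construction.

The set $Y_{s+1}(V)\cap Y_{s+1}(V')$ misses $N$ by Lemma~\ref{lem:layers}, so it is empty by \eqref{eq:meet}. Hence $g\notin Y_{s+1}(U)$ for some $U\in\{V,V'\}$. This gives $e\in N$ equivalent to $g$ on $Y_s(U)$, and therefore on $X_s(U)$. If $U=V$, apply a lift taking $(V,V')$ to $(W,W^+)$. If $U=V'$, apply one taking $(V,V')$ to $(W^-,W)$. Lifts fix $g$ and commute with terms, so the image of $e$ is as required.
\end{proof}

\subparagraph{Finding a symmetry.}
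Write $X(W)=\bigcup_sX_s(W)$. Either the layers of a window eventually absorb the sequence between its ends, or the two ends can be exchanged.

\begin{lemma}\label{lem:swap}
If $b_2\notin X(1,4)$, then some $\Gamma$-automorphism fixes $G$ pointwise and exchanges $b_1$ and $b_2$.
\end{lemma}

\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $w,w'\in X(1,4)$, a lift maps $w$ to $w'$, and $E(w,u)\ne E(w',u)$, then $u\in X(1,4)$.
\end{itemize}
Indeed, $E(w,g)=E(w',g)$ for all $g\in G$. So $u$ is equivalent to no $g\in G$ on a layer that contains $w$ and $w'$.

By induction on $s$, we construct sets $P_s(i)$ such that $X_s(i,j)=P_s(i)\cup P_s(j)$, and such that lifts of $\pi$ map $P_s(i)$ to $P_s(\pi(i))$. For fixed $s$, these sets are pairwise disjoint by Lemma~\ref{lem:layers}. Put $P_0(i)=\{b_i\}$.

Suppose that $P_s$ is defined. The restriction of $\sim_{P_s(i)}$ to $G_s$ does not depend on $i$. For an element $v$, let its \emph{label} $\ell_v(i)$ be the class of those $g\in G_s$ with $v\sim_{P_s(i)}g$, or $\bot$ if there are none. Then
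\[
v\notin X_{s+1}(i,j)\quad\Longleftrightarrow\quad \ell_v(i)=\ell_v(j)\ne\bot .
\]
By Lemma~\ref{lem:layers}, the real intervals $[i,j]$ with $v\in X_{s+1}(i,j)$ intersect pairwise, so some real $t$ lies in all of them. Thus $\ell_v$ has a constant value other than $\bot$ on each side of $t$.

We claim that these two values agree. Suppose not. Lifts of translations move $v$ to elements $v'$ and $v''$ whose labels change at $3/2$ and $5/2$. Both lie in $X_{s+1}(1,4)$. Their labels at $2$ differ, so some $u\in P_s(2)$ has $E(v',u)\ne E(v'',u)$. By $(*)$, $P_s(2)$ meets $X(1,4)$.

Let $r\le s$ be least such that some $w$ lies in $P_r(2)\cap X(1,4)$. By hypothesis, $r>0$. A lift fixing $b_1,b_4$ and sending $b_2$ to $b_3$ maps $w$ to some $w'\in P_r(3)\cap X(1,4)$. At stage $r-1$, the label of $w$ has one constant value away from $2$ and a different value at $2$. The label of $w'$ has this same constant value away from $3$. So some $u\in P_{r-1}(2)$ has $E(w,u)\ne E(w',u)$. By $(*)$, this contradicts the minimality of $r$, and the claim follows.

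Call the common value the \emph{default label} of $v$ at stage $s$. Lifts preserve it. Let $P_{s+1}(i)$ be the set of elements whose label at $i$ is not their default. This completes the induction. Elements of $P_s(i)$ have label $\bot$ at $i$, so $P_s(i)\subseteq P_{s+1}(i)$. Hence the sets $P(i)=\bigcup_sP_s(i)$ are pairwise disjoint.

Let $\alpha$ be a lift of $i\mapsto i+1$. Let $\theta$ act as $\alpha$ on $P(1)$, as $\alpha^{-1}$ on $P(2)$, and as the identity elsewhere. It is a bijection that fixes $G$ and exchanges $b_1$ and $b_2$. It preserves $E$ inside each of the three regions. Now let $u\in P_s(1)$ and $v\notin P(1)$. Then $\theta u\in P_s(2)$ and $\theta v\notin P(2)$. The elements $v$ and $\theta v$ have the same default label at stage $s$, say the class of $g$. Therefore
\[
E(u,v)=E(u,g)=E(\alpha u,g)=E(\theta u,\theta v).
\]
The case $u\in P(2)$, $v\notin P(2)$ is symmetric. So $\theta$ is a $\Gamma$-automorphism.
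\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sep}]
For a window $W$ and an integer $s$, let $\sigma_{W,s}$ consist of the sets $Z_r=X_{s+r}(W)$ for $r\le d$, together with
\[
\{v\mid v\sim_{Z_r}g\}\qquad\text{and}\qquad\{u\in Z_r\mid E(u,g)=c\}
\]
for all $r<d$, $g\in G_{s+r}$ and atomic types $c$. If $u\in Z_r$ and $v\notin Z_{r+1}$, the colour of $v$ gives some $g$ with $E(u,v)=E(u,g)$, and the colour of $u$ gives $E(u,g)$. So $\sigma_{W,s}$ is a separator. The tuple $\bar a$ lies in $G$, hence outside $Z_d$.

By Lemma~\ref{lem:proxy} and induction on the layers, all these sets are basic over $\cl(W^-\cup W\cup W^+)$. So $\sigma_{W,s}$ is an instance of a scheme. Its sets are preserved by every $\Gamma$-automorphism that fixes $G$ pointwise and $W$ setwise.

If $b_2\in X_s(1,4)$ for some $s$, take $\sigma_{(1,4),s}$ and a lift that fixes $b_1,b_4$ and maps $b_2$ to $b_3$. Otherwise, take $\sigma_{(1,2),0}$ and apply Lemma~\ref{lem:swap}.
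\end{proof}

\section{Fourteen variables suffice for monadically dependent relations}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\C$ be a monadically dependent class of structures with binary relations. For every $\Phi\in\fo[\Gamma]$ with $n$ free variables, there is $\Psi\in\fo^{\max(n,7)+7}[\Gamma,\le]$ that is equivalent to $\Phi$ on every member of $\C$, under every well-order of its domain. In particular, $\Psi\in\fo^{14}[\Gamma,\le]$ when $n\le7$.
\end{theorem}

We discuss consequences and limits first, and give the proof afterwards.

\subparagraph{Consequences.}
The order need not be related to $\Gamma$. If a class of well-ordered structures is monadically dependent together with its order, we may put a copy of the order into $\Gamma$. Then $\fo[\Gamma,\le]$ and $\fo^{14}[\Gamma,\le]$ express the same sentences on that class.

On $N$-element structures, a fixed $\fo^k$ sentence is evaluated by constant-depth circuits of size $O(N^k)$. So every first-order property of a monadically dependent class of finite binary structures has such circuits of size $O(N^{14})$. The same observation gives a converse to the theorem.

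\begin{corollary}\label{cor:char}
For a hereditary class $\C$ of finite ordered graphs, the following are equivalent:
\begin{enumerate}
\item every $\fo[\Gamma,\le]$ sentence is equivalent over $\C$ to an $\fo^{14}[\Gamma,\le]$ sentence;
\item the same holds with some $k$ in place of $14$;
\item $\C$ is monadically dependent;
\item $\C$ has bounded twin-width.
\end{enumerate}
Conditions 1--3 are also equivalent for hereditary classes of finite graphs, where 1 and 2 now concern $\fo[\Gamma]$ sentences and equivalence under all linear orders.
\end{corollary}

\begin{proof}
The equivalence of 3 and 4 is proved in \cite{TWIV}. Theorem~\ref{thm:main} shows that 3 implies 1, and 1 implies 2 trivially.

Suppose that 3 fails. Then there are a constant $c$ and, for all large $n$, a coloured member $\M_n$ of $\C$ with at most $n^c$ elements, in which fixed formulas define the $1$-subdivision of $K_n$. For graphs, this follows from \cite[Theorem~1.8]{DMT24}: a fixed interpretation produces every graph from a member of $\C$ computable in polynomial time. For ordered graphs, the main theorem of \cite{TWIV} shows that $\C$ contains all ordered permutation graphs, or one of 24 explicit encodings of all ordered matchings. In each case, fixed formulas define any given pair of linear orders on $N$ points in a coloured member with at most $2N$ vertices. Take the row-by-row and column-by-column orders of an $n\times n$ array. Colouring its first row, first column, diagonal and upper triangle makes the subdivided clique definable.

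One more predicate on the subdivision vertices now encodes an arbitrary $n$-vertex graph, and a sentence says that this graph has an $m$-clique. Under 2, this gives constant-depth circuits of size $O(n^{ck})$ for $m$-clique. Rossman proved that such circuits need size $\omega(n^{m/4})$ \cite{Ros08}, a contradiction for $m>4ck$.
\end{proof}

\subparagraph{Limits.}
Neither the conclusion of Theorem~\ref{thm:three} nor its range of orders extends to all monadically dependent classes.

\begin{remark}\label{rem:trees}
Finite binary trees with the ancestor relation and the depth-first order are monadically dependent, but lack the three-variable property. Indeed, an $\fo^3$ formula is a Boolean combination of formulas with at most two free variables. By the Ramsey theorem for trees \cite{BP10}, a high enough complete binary tree has leaves $a<b<c<d$, spanning a balanced subtree, whose increasing pairs all agree on these formulas. Yet ``some ancestor of $x$ and $y$ is not an ancestor of $z$'' holds of $(a,b,c)$ and fails for $(b,c,d)$.
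\end{remark}

The next example makes the construction of Cai, F\"urer and Immerman \cite{CFI92} dense, so that the order reveals nothing. The strategy is the usual one \cite{DR07}.

\begin{proposition}\label{prop:dense}
There is a monadically dependent class of dense linear orders with two binary relations, each a union of two interval-preserving relations, on which no $\fo^k$ expresses all sentences.
\end{proposition}

\begin{proof}
Fix $k\ge1$. Let $V$ be the vertex set of the $(k+1)\times(k+1)$ grid, and order $V$ and $V\times\mathbb Q$ lexicographically. In $\M$, label the points of $\{v\}\times\mathbb Q$ with the even sets of grid edges at $v$, so that each label is dense. Define $\M'$ in the same way, but with odd sets at one vertex $t_0$. The labels are not part of the structures. A predicate names each set $\{v\}\times\mathbb Q$.

If $w$ is the right neighbour of $v$, the first relation links a point over $v$ to a point over $w$ when the edge $vw$ lies in both labels or in neither. Each of these two alternatives defines an interval-preserving relation. The second relation is defined likewise for vertical edges. A sentence says that one can choose a point over each $v$ so that all neighbouring choices are linked. It holds in $\M$, and fails in $\M'$ by parity.

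In the $k$-pebble game, Duplicator maintains a vertex $t$ in a row without pebbles, and an edge set $S$ whose odd-degree vertices form $\{t_0\}\mathbin\triangle\{t\}$. Corresponding pebbles lie over the same vertex $v$, their labels differ exactly on the edges of $S$ at $v$, and their order is preserved. This is a partial isomorphism. When Spoiler moves a pebble to a point over $w$, she moves $t$ along its row and then along a column free of the other pebbles, to a row containing neither these pebbles nor $w$. She adds this path to $S$ modulo $2$. The required label over $w$ is now available, and density provides an answer in the right position.

Finally, take the class of all these structures. By Theorem~\ref{thm:three}, applied to the four interval-preserving relations, a fixed formula induces only $2^{O(n^2)}$ ternary relations on $n$ numbered points, over all choices of predicates. A class encoding all graphs would induce all $2^{n^3}$. So the class is monadically dependent.
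\end{proof}

\subparagraph{Narrow formulas.}
We turn to the proof of Theorem~\ref{thm:main}, with the conventions of Section~\ref{sec:sep}. Equivalences are modulo $T$. Take seven new \emph{reserved} variables $z_1,\dots,z_7$. A \emph{table} is a relation of arity at most seven defined in $\fo^{14}[\Gamma,\le]$. A formula is \emph{narrow} if it is built from tables, treated as atoms, by Boolean connectives and quantifiers over reserved variables. A function $f(\bar x)$ of ordinary variables is narrow if $z_1=f(\bar x)$ is equivalent to a narrow formula.

\begin{lemma}\label{lem:narrow}
\begin{enumerate}
\item A narrow formula with $n$ free variables, all ordinary, can be written with $\max(n,7)+7$ variables. If $n\le7$, it therefore defines a table.
\item Substituting a narrow function for an ordinary variable preserves narrowness.
\item If $\varphi(\bar x,z_i)$ is narrow, so is the function giving its least solution $z_i$, or the least element if there is none. In particular, all terms are narrow.
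\end{enumerate}
\end{lemma}

\begin{proof}
For 1, unfold each table using fourteen of the available names, including its arguments. Its definition may rebind any other name. For 2, an atom containing the ordinary variable $y$ omits some $z_i$. Replace $y$ by $z_i$ in this atom, and prefix it with $\exists z_i.\,z_i=f(\bar x)\land{}$. The formula for $z_i=f(\bar x)$ is obtained by permuting reserved variables. For 3, minimality is expressed with a second reserved variable. Basic formulas are narrow after renaming $u$ and $v$, so the statement on terms follows from 2.
\end{proof}

\subparagraph{Translation from $\fo$ to $\fo^{14}$.}
We replace each quantifier by a finite disjunction over narrow functions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show by induction on $q$ that every formula of $L_{q,h}$ is equivalent to a narrow formula, for all $h$ and all numbers of free variables. Lemma~\ref{lem:narrow} then gives the theorem. The case $q=0$ is immediate. For the step, it suffices to treat $\exists y.\varphi(\bar x,y)$ with $\varphi\in L_{q,h}$. Put $d=2^{q+h+1}$.

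Let $\sigma(\bar p)$ be a scheme of depth $d$. Let $\tau(y)$ range over the finitely many $L_{q,h}$ formulas, up to equivalence, over $\Gamma$ and predicates for the sets of $\sigma$. In $\tau$, replace these predicates by their basic definitions, with fresh ordinary variables in place of the terms. The result lies in $L_{q,h'}$ for some $h'$, with the same $q$. By induction it is equivalent to a narrow formula. Now substitute the terms. We obtain a narrow formula in the seven variables $\bar p,y$, and hence a table $\tau_\sigma(\bar p,y)$.

The statements ``$\sigma(\bar p)$ is a separator'' and ``$y\in Z_r(\bar p)$'' are basic formulas with terms substituted, so they are tables too. With $\bar z=(z_1,\dots,z_6)$, define
\begin{align*}
\Cert_\sigma(\bar x,y,y') := \exists\bar z.\ &\sigma(\bar z)\text{ is a separator}\ \land\ \bigwedge_i x_i\notin Z_d(\bar z)\\
&\land\ y\in Z_0(\bar z)\ \land\ y'\in Z_0(\bar z)\ \land\ \bigwedge_\tau\big(\tau_\sigma(\bar z,y)\leftrightarrow\tau_\sigma(\bar z,y')\big).
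\end{align*}
This formula is symmetric in $y$ and $y'$, and $\Cert_\sigma(\bar x,y,z_7)$ is narrow. By Lemma~\ref{lem:local}, it implies $\varphi(\bar x,y)\leftrightarrow\varphi(\bar x,y')$.

We claim that there are an integer $m\ge1$ and a finite disjunction $\Cert$ of formulas $\Cert_\sigma$ with the following property. In every model of $T$, for every $\bar a$, any $m+1$ distinct elements include two distinct elements $b,b'$ with $\Cert(\bar a,b,b')$. Otherwise, compactness gives a model of $T$, a tuple $\bar a$, and infinitely many distinct elements, no two of which satisfy any $\Cert_\sigma$ over $\bar a$. Extract an $\RR$-indexed sequence indiscernible over $\bar a$, in a sufficiently saturated and homogeneous extension. It has the same property, which contradicts Proposition~\ref{prop:sep}.

For $1\le j\le m$, let $\beta_j(\bar x)$ be the least $z_7$ such that
\[
\bigwedge_{i<j}\big(z_7\ne\beta_i(\bar x)\land\lnot\Cert(\bar x,\beta_i(\bar x),z_7)\big),
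\]
or the least element if there is none. These functions are narrow by Lemma~\ref{lem:narrow}. Every element $b$ equals some $\beta_j(\bar a)$ or is related to one by $\Cert$. Otherwise $b$ would be a solution at every stage, and $\beta_1(\bar a),\dots,\beta_m(\bar a),b$ would contradict the claim. Hence
\[
\exists y.\varphi(\bar x,y)\ \equiv\ \bigvee_{j=1}^m\varphi(\bar x,\beta_j(\bar x)).
\]
By the induction hypothesis and Lemma~\ref{lem:narrow}, the right-hand side is equivalent to a narrow formula.
\end{proof}

\section{Conclusion}\label{sec:conc}

The three-variable property holds for folded relations over all linear orders. Over well-orders, fourteen variables express all sentences about monadically dependent binary relations. For hereditary classes of finite graphs or finite ordered graphs, this is the whole range in which a bound exists.

We have not determined the best constant in Theorem~\ref{thm:main}, and do not expect it to be fourteen. Remark~\ref{rem:trees} uses three free variables, so it leaves open whether $\fo^3$ suffices for sentences. We also do not obtain the strong $k$-variable property in this generality. Finally, the translation relies on compactness and gives no bound on the size of the resulting formula.

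\end{document}
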